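\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Sol}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Stationary shallow water waves at every amplitude]{Stationary solutions to two dimensional viscous shallow water equations: breakdown by drying and existence at every amplitude}
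\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study periodic and solitary stationary solutions to the forced viscous shallow water equations in two dimensions, with bathymetry, drag, and surface tension. Stevenson and Tice constructed global curves of such solutions. They showed that at bounded forcing amplitude a curve can end only through unbounded height, vanishing depth, or, in the solitary case, delocalization. We prove that delocalization never occurs as a separate scenario. When the forcing grows at most linearly with the depth, we also bound the height, so that drying is the only way to break down. For such forcing we then construct a weak solution, possibly with dry regions, at every amplitude. Examples show that solutions with positive depth need not exist at large amplitude, and that the height bound fails without a growth condition.
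\end{abstract}
\maketitle

\section{Introduction}

\subsection{The stationary shallow water equations with force and bathymetry}

This paper concerns steady flows of a thin viscous layer over an uneven bottom. In the nondimensional variables of Stevenson and Tice \cite{ST}, such a flow solves
\begin{equation}\label{sw}
\begin{cases}
\grad\cdot(hu)=0,\\
\grad\cdot(hu\otimes u)+Au-\grad\cdot(h\bS u)+h(G-\Delta)\grad\eta=\kappa\Phi,
\end{cases}
\qquad h=b+\eta,\quad b=1+\beta.
\end{equation}
Here $u$ is the horizontal velocity, $\eta$ is the displacement of the free surface, $b$ is the depth at rest, and $h$ is the actual depth. The constant $A>0$ measures drag and $G$ measures gravity. The viscous stress is built from
\[
\bS u=2Du+2(\grad\cdot u)I,\qquad Du=\tfrac12(\grad u+\grad u^{\mathrm t}).
\]
The number $\kappa\in\R$ is the amplitude of the forcing, whose profile is
\begin{equation}\label{Phi}
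\Phi=\phi(\cdot,\eta)+\grad\big(h\,\psi(\cdot,\eta)\big)+\tau(\cdot,\eta)\grad\eta.
\end{equation}
The vector $\phi$, scalar $\psi$, and symmetric matrix $\tau$ are given functions of the position $x$ and the height $y$. They record the bulk force and surface stress acting on the underlying three dimensional fluid. We ask what happens to solutions as $|\kappa|$ grows.

\subsection{Admissible data and solution curves}\label{sec:data}

We keep the hypotheses of \cite{ST}. The bathymetry $\beta$ is smooth with $\inf\beta=0$, and there are two cases.

In the \emph{periodic case} the domain is the torus $\Gamma=\T^2_L$ with periods $L=(L_1,L_2)$, and $G\ge0$. We let $\bar h$ be the mean of $b$ and set $\rho=0$. The space $\mathcal X$ consists of the pairs $(u,\eta)\in H^2\times H^3$ for which $\eta$ has mean zero.

In the \emph{solitary case} $\Gamma=\R^2$ and $G>0$. Write $L^s_\delta$ and $H^k_\delta$ for the spaces with norms $\norm{\langle x\rangle^\delta f}_{L^s}$ and $\norm{\langle x\rangle^\delta f}_{H^k}$. We assume that, for some $\delta\in(0,1)$, we have $\grad\beta\in H^k_\delta$ for all $k$. There is no loss in taking $\delta\le1/2$. Throughout the paper we put
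\begin{equation}\label{rq}
r=\frac4\delta,\qquad \frac1q=\frac12+\frac1r,\qquad\text{so that}\qquad L^2_\delta(\R^2)\hookrightarrow L^q(\R^2).
\end{equation}
By the Sobolev inequality there is a constant $\bar h\ge1$ with $b-\bar h\in L^r$. We set $\rho=1/2$ and $\mathcal X=H^2_{1/2}\times\widetilde H^3_{1/2}$, where $\widetilde H^3_{1/2}=\{\eta\in L^4:\grad\eta\in H^2_{1/2}\}$.

In either case, with $a_\beta=\sup b$, \emph{admissible data} are real analytic maps
\[
(\phi,\psi,\tau):(-a_\beta,\infty)\to L^2_\rho(\Gamma;\R^2)\times H^1_\rho(\Gamma)\times(L^\infty_\rho\cap H^1_\rho)(\Gamma;\R^{2\times2}_{\mathrm{sym}}),
\]
where $\rho=0$ means that there is no weight. These maps have representatives that are smooth in $y$ for almost every $x$, and we read the compositions in \eqref{Phi} pointwise. By the power series formula in \cite[Corollary A.5]{ST}, this agrees with the functional calculus used there. The set of solutions with positive depth is
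\[
\Sol=\{(u,\eta,\kappa)\in\mathcal X\times\R:\ \inf h>0,\text{ and \eqref{sw}, \eqref{Phi} hold}\}.
\]

Theorems 2 and 4 of \cite{ST} provide a locally analytic curve $\mathscr S\subseteq\Sol$ through the origin, with a continuous parametrization $\R\ni s\mapsto(u(s),\eta(s),\kappa(s))$. In the periodic case it satisfies
\begin{equation}\label{alt3}
\lim_{|s|\to\infty}\Big[\norm{\eta(s)}_{L^\infty}+\frac1{\inf h(s)}+|\kappa(s)|\Big]=\infty.
\end{equation}
In the solitary case they obtain the weaker conclusion that, for all $q'\in(4/3,2)$ and $r'\in[4,\infty)$,
\begin{equation}\label{alt4}
\lim_{|s|\to\infty}\Big[\norm{\eta(s)}_{L^\infty}+\min\{\norm{u(s)}_{L^{q'}},\norm{\eta(s)}_{L^{r'}}\}+\frac1{\inf h(s)}+|\kappa(s)|\Big]=\infty.
\end{equation}
The extra term describes delocalization, and whether it can be removed is left open in \cite{ST}. Neither limit guarantees a solution at a prescribed large $\kappa$.

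\subsection{Previous work}

The closest work is \cite{ST}, which rests on the analytic global implicit function theorem of Chen, Walsh, and Wheeler \cite{CWW}. For the same shallow water model, small traveling waves are studied in \cite{ST0}, roll waves in \cite{Ste}, and one dimensional bores by Meng and Tice \cite{MT}. Large periodic waves in other viscous free boundary problems have been constructed by Nguyen and Stevenson \cite{NS}, Banihashemi and Nguyen \cite{BN}, and Abraham and Wheeler \cite{AW}. We know of no earlier improvement of \eqref{alt3} or \eqref{alt4}.

System \eqref{sw} is also a steady compressible Navier--Stokes--Korteweg system whose viscosity vanishes at vacuum. For constant viscosity and no capillarity, steady weak solutions with large forces go back to Lions \cite{Lions}; see also \cite{NoSt}. For degenerate viscosity, the time dependent theory is based on the entropy of Bresch, Desjardins, and Lin \cite{BD,BDL}; see Antonelli and Spirito \cite{AS} and J\"ungel and Philipp \cite{JP} for the Korteweg system. That entropy requires a relation between the shear and bulk viscosities, which the term $2h(\grad\cdot u)I$ in \eqref{sw} violates. We know of no earlier existence theorem for \eqref{sw} with general forcing of arbitrary amplitude.

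\subsection{Main results, discussion, and outline}

\subsubsection{Breakdown along the curves}
Our first theorem answers the question on delocalization. It needs no new hypothesis.

\begin{mainthm}[Proved in Section~\ref{sec:proofs}]\label{T1}
In the solitary case, for all admissible data, the curve $\mathscr S$ satisfies \eqref{alt3}.
\end{mainthm}

Admissible data may grow arbitrarily fast in $y$. We say that they have \emph{linear growth} if there is $g\in L^2_\rho(\Gamma)$ such that, for almost every $x$, the data extend continuously to $y=-a_\beta$ and
\begin{equation}\label{H}
|\phi(x,y)|\le g(x)\langle y\rangle,\qquad|\psi(x,y)|+|\tau(x,y)|+|\grad_x\tau(x,y)|\le g(x)\qquad\text{for all }y>-a_\beta.
\end{equation}
This is the growth produced by bulk forces and surface stresses that do not themselves grow with height. It covers body forces $\Phi=hf(x)$, including periodic flow down an incline, as well as wind stresses $\Phi=\xi(x)$ and surface pressures $\Phi=h\grad p(x)$.

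\begin{mainthm}[Proved in Section~\ref{sec:proofs}]\label{T2}
Suppose that the data have linear growth. In both the periodic and the solitary case, for every $\kappa_0<\infty$,
\[
\sup\{\norm{\eta}_{L^\infty}:(u,\eta,\kappa)\in\Sol,\ |\kappa|\le\kappa_0\}<\infty.
\]
Consequently the curve $\mathscr S$ satisfies
\begin{equation}\label{alt2}
\lim_{|s|\to\infty}\Big[\frac1{\inf h(s)}+|\kappa(s)|\Big]=\infty.
\end{equation}
\end{mainthm}

\subsubsection{Solutions at every amplitude}
The height bound does not depend on $\inf h$, and this lets us go past drying. A \emph{weak solution} (Definition~\ref{def:weak}) has a continuous depth $h\ge0$ with the prescribed mean or limit $\bar h$. It obeys the energy inequality, and it satisfies \eqref{sw} in the sense of distributions on all of $\Gamma$, including across the edge of the dry set.

\begin{mainthm}[Proved in Section~\ref{sec:proofs}]\label{T3}
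Suppose that the data have linear growth. In both cases, for every $\kappa\in\R$, system \eqref{sw} has a weak solution $(u,h)$. The dry set $\{h=0\}$ of any weak solution is compact, and if it is empty then $(u,h-b,\kappa)\in\Sol$.
\end{mainthm}

\subsubsection{Sharpness}
For zero data $\Sol=\{(0,0)\}\times\R$, so the term $|\kappa|$ is needed in \eqref{alt3} and \eqref{alt2}. The other terms are needed as well.

\begin{mainthm}[Proved in Section~\ref{sec:examples}]\label{T4}
Let $\beta=0$. The following hold in both cases.
\begin{enumerate}
\item There are data of linear growth for which $|\kappa|$ is bounded on $\Sol$. For these data $\inf h(s)\to0$ as $|s|\to\infty$, and every weak solution with $|\kappa|$ large has a dry point.
\item There are admissible data for which $|\kappa|+1/\inf h$ is bounded on $\Sol$, so that $\norm{\eta(s)}_{L^\infty}\to\infty$ as $|s|\to\infty$. In the solitary case one can take $\Phi=h\grad(wh)$ with $w\in C^\infty_c$, which is quadratic in the depth.
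\end{enumerate}
\end{mainthm}

We do not determine the critical growth rate for the height bound; in the solitary case it lies between linear and quadratic. We also make no claim that the weak solutions are unique or that they are connected to $\mathscr S$.

\subsubsection{Discussion of techniques}
The main step is an a priori estimate that uses no lower bound on the depth. It comes from testing the momentum equation with four vector fields. Let $M=1+\sup h$.

Testing with $u$ bounds the dissipation by $M^2$. Testing with $\grad\log(1+h)$ bounds two derivatives of $h$ by the dissipation. This is a variant of the Bresch--Desjardins multiplier $\grad\log h$, and the shift by $1$ makes the bulk viscosity harmless near dry points. The capillary term is then handled by an integration by parts from thin film theory \cite{DGG}; see \cite{BCMNS} for the link between the two entropies. These two estimates suffice in the periodic case.

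On the plane they are critical, and they give no decay. Testing with $h\grad\zeta$ removes the drag, because $hu$ is solenoidal, and leaves a Poisson equation for $h^3$. This gives decay and rules out delocalization. Finally, a radial field lowers the bound on the dissipation to a power of $M$ below $2$, which closes the estimate. Radial multipliers were used for steady compressible flow by Frehse, Goj, and Steinhauer \cite{FGS} and by Plotnikov and Sokolowski \cite{PS}. To construct weak solutions we add artificial mass diffusion, as in \cite{Lions,NoSt}.

\subsubsection{Outline}
Section~\ref{sec:apriori} proves the a priori estimate. Section~\ref{sec:weak} constructs weak solutions and shows that those without dry points belong to $\Sol$. Section~\ref{sec:concl} deduces the main theorems.

\subsection{Conventions of notation}
We write $\norm{\cdot}_s$ for the $L^s$ norm, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $B_R=B(0,R)$. We use $(\grad u)_{ij}=\partial_ju_i$ and $(u\otimes v)_{ij}=u_iv_j$. The relation $X\lesssim Y$ means $X\le CY$, with the dependence of $C$ stated in context. The gravity-capillary stress is
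\begin{equation}\label{K}
K(h)=\Big(h\Delta h+\tfrac12|\grad h|^2-\tfrac G2h^2\Big)I-\grad h\otimes\grad h,\qquad\grad\cdot K(h)=-h(G-\Delta)\grad h.
\end{equation}

\section{A priori estimates}\label{sec:apriori}

\subsection{A regularized system}
We treat exact and approximate solutions together. The bathymetry does not appear in this section, since it will be absorbed into the force. Fix $A>0$, $\bar h\ge1$, and $\ep\in[0,1]$. We work on a domain $\cM$ in one of two settings.
\begin{itemize}
\item[(P)] $\cM=\T^2_L$, $G\ge0$, and $0\le g_0\le g$ with $g\in L^2(\cM)$.
\item[(S)] $\cM=\R^2$, or $\cM=(\R/\ell\Z)^2$ for an integer $\ell\ge1$. Here $G>0$ and $0\le g_0\le g$, with $g\in L^2_\delta(\R^2)$ and $g_0\in L^{3/2}(\R^2)$. The torus is identified with the square $[-\ell/2,\ell/2)^2$.
\end{itemize}

\begin{defn}[Regular solutions]\label{def:reg}
Let $F\in L^2(\cM;\R^2)$ and $\Sigma\in L^2(\cM;\R^{2\times2}_{\mathrm{sym}})$. A \emph{regular solution} is a pair $(u,h)$ with $u,\grad h\in H^1(\cM)$, $h>0$, and $h,1/h\in L^\infty(\cM)$, for which the following hold. On a torus $h$ has mean $\bar h$, and on the plane $h-\bar h\in L^r$. With
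\[
m=hu-\ep\grad h,\qquad T=h\bS u+\ep\grad u+\Sigma,
\]
we have $\grad\cdot m=0$ and, for all $\varphi\in H^1(\cM;\R^2)$,
\begin{equation}\label{weak}
\int_{\cM}(m\cdot\grad u+Au+Gh\grad h-F)\cdot\varphi+T:\grad\varphi+\Delta h\,\grad\cdot(h\varphi)=0.
\end{equation}
\end{defn}

Since $m\in H^1$ is solenoidal, it is orthogonal to every gradient in $L^2$. For Lipschitz $\varphi$ of compact support, \eqref{K} puts \eqref{weak} in the divergence form
\begin{equation}\label{divform}
\int_{\cM}(Au-F)\cdot\varphi+\big(T+K(h)-u\otimes m\big):\grad\varphi=0.
\end{equation}
For a regular solution we set $M=1+\norm{h}_\infty$ and
\[
\Pi=h-\log(1+h),\qquad a=\frac{d\Pi}{dh}=\frac h{1+h},\qquad a'=\frac1{(1+h)^2},\qquad a''=-\frac2{(1+h)^3}.
\]
Because $a$ is an increasing concave function of $h$, we have $ah/2\le\Pi\le ah$. In particular,
\begin{equation}\label{MPi}
M\le2+4\norm{\Pi}_\infty.
\end{equation}
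The two basic quantities, both finite, are
\begin{align*}
\cD&=\int_{\cM}A|u|^2+2h\big(|Du|^2+(\grad\cdot u)^2\big)+\ep\big(|\grad u|^2+G|\grad h|^2+|\grad^2h|^2\big),\\
\cE&=\int_{\cM}a\big(h|\grad u|^2+G|\grad h|^2+|\grad^2h|^2\big)+\frac{|\grad h|^4}{(1+h)^3}.
\end{align*}
For the rest of this section we assume that
\begin{equation}\label{growth}
|F|\le g_0+gh,\qquad|\Sigma|\le gh.
\end{equation}
Implicit constants depend only on $A$, $G$, $\bar h$, together with $L$ and $\norm{g}_2$ in (P), or $\delta$, $\norm{g}_{L^2_\delta}$, and $\norm{g_0}_{3/2}$ in (S). They do not depend on $\ep$, $\ell$, or $\inf h$.

\begin{thm}[Uniform estimates]\label{thm:apriori}
Every regular solution obeying \eqref{growth} satisfies $M+\cD+\cE\lesssim1$. In setting (S) it also satisfies $\norm{h-\bar h}_r\lesssim1$.
\end{thm}

\subsection{Energy and entropy}

\begin{lem}[Energy]\label{lem:energy}
We have
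\begin{equation}\label{energy}
\cD=\int_{\cM}F\cdot u-\Sigma:Du\qquad\text{and}\qquad\cD\lesssim M^2.
\end{equation}
The identity does not use \eqref{growth}.
\end{lem}

\begin{proof}
Take $\varphi=u$ in \eqref{weak}. The convective term vanishes because $\grad\cdot m=0$. From $hu=m+\ep\grad h$ we get
\[
\int Gh\grad h\cdot u=\ep G\int|\grad h|^2,\qquad\int\Delta h\,\grad\cdot(hu)=\ep\int(\Delta h)^2=\ep\int|\grad^2h|^2.
\]
This gives the identity. By \eqref{growth}, its right side is $\lesssim M\norm{u}_2+M^{1/2}\norm{\sqrt h\,Du}_2\lesssim M\cD^{1/2}$.
\end{proof}

\begin{lem}[Entropy]\label{lem:entropy}
We have $\cE\lesssim\cD+M$.
\end{lem}

\begin{proof}
Take $\varphi=\grad h/(1+h)\in H^1$ in \eqref{weak}. Then
\[
h\varphi=\grad\Pi,\qquad\grad\varphi=\frac{\grad^2h}{1+h}-\frac{\grad h\otimes\grad h}{(1+h)^2},\qquad\int h|\grad\varphi|^2\le2\cE.
\]
Since $\ep^2(1+h)\le\ep+h$, the Cauchy--Schwarz inequality gives
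\begin{equation}\label{epserr}
\ep\int|\grad u||\grad^2h|+\ep\int\frac{|Du||\grad h|^2}{1+h}\lesssim\cD+\cD^{1/2}\cE^{1/2}.
\end{equation}
We now examine the terms of \eqref{weak} in turn.

\emph{Gravity and capillarity.} The gravity term is $G\int a|\grad h|^2$. The capillary term is $\int\Delta h\,\Delta\Pi$. For smooth $h$, direct differentiation shows that
\begin{multline*}
3\Delta h\,\Delta\Pi=a(\Delta h)^2+2a|\grad^2h|^2-a''|\grad h|^4\\
+\grad\cdot\big[2a(\Delta h\,\grad h-\grad^2h\,\grad h)+a'|\grad h|^2\grad h\big].
\end{multline*}
Apply this to mollifications of $h$, for which the bracket lies in $W^{1,1}$. Integrating and passing to the limit, we obtain
\[
\int\Delta h\,\Delta\Pi\ge\frac23\int\Big(a|\grad^2h|^2+\frac{|\grad h|^4}{(1+h)^3}\Big).
\]

\emph{Drag.} We have $u\cdot\varphi=(m+\ep\grad h)\cdot\grad\log a$. Hence
\[
A\int u\cdot\varphi=\ep A\int\frac{|\grad h|^2}{h(1+h)}\ge0.
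\]

\emph{Convection.} The convective term equals $\int(u\cdot\grad u)\cdot\grad\Pi$, up to an error controlled by \eqref{epserr}. For smooth $u$,
\[
\grad\cdot\big(u\cdot\grad u-(\grad\cdot u)u\big)=2|Du|^2-|\grad u|^2-(\grad\cdot u)^2.
\]
Test this against $\Pi$ and extend the result to $u\in H^1$ by density. Then insert $u\cdot\grad\Pi=a(\ep\Delta h-h\grad\cdot u)$, which follows from $\grad\cdot m=0$. This yields
\[
\int(u\cdot\grad u)\cdot\grad\Pi=\int\Pi|\grad u|^2-2\Pi|Du|^2-(ah-\Pi)(\grad\cdot u)^2+\ep a\,\Delta h\,\grad\cdot u.
\]
Since $ah/2\le\Pi\le ah\le h$, the right side is at least $\frac12\int ah|\grad u|^2-C\cD$.

\emph{Stress.} The matrix $\grad\varphi$ is symmetric, so $\ep\int\grad u:\grad\varphi$ is controlled by \eqref{epserr}. The remaining part obeys
\[
\Big|\int(h\bS u+\Sigma):\grad\varphi\Big|\lesssim(\cD+M)^{1/2}\norm{\sqrt h\,\grad\varphi}_2\lesssim(\cD+M)^{1/2}\cE^{1/2}.
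\]

\emph{Force.} In (P) we have $|F||\varphi|\le g|\grad h|$, so $\int|F||\varphi|\lesssim\norm{\grad h}_4\le M^{3/4}\cE^{1/4}$. In (S) we have $G>0$, and an integration by parts gives
\[
\int|\varphi|^3\le\int a'|\grad h|^3=-\int a\,\grad\cdot(|\grad h|\grad h)\lesssim\int a|\grad h||\grad^2h|\lesssim\cE.
\]
Thus in (S)
\[
\int|F||\varphi|\le\norm{g_0}_{3/2}\norm{\varphi}_3+\norm{g}_2\norm{a\grad h}_2\lesssim\cE^{1/3}+\cE^{1/2}.
\]

Adding these estimates, we find in either setting that
\[
\cE\lesssim\cD+(\cD+M)^{1/2}\cE^{1/2}+M^{3/4}\cE^{1/4}+\cE^{1/3}.
\]
Young's inequality finishes the proof, as $M\ge1$.
\end{proof}

The two lemmas give $\cD+\cE\lesssim M^2$. Using $1+h\le M$, we deduce
\begin{equation}\label{crude}
\norm{u}_2\lesssim M,\qquad\norm{\grad h}_4\lesssim M^{5/4},\qquad\norm{T}_2+\norm{h\grad u}_2\lesssim M^{3/2},\qquad\norm{h\grad^2h}_2\lesssim M^2.
\end{equation}
Since $\grad\Pi=a\grad h$ and $\grad^2\Pi=a\grad^2h+a'\grad h\otimes\grad h$, we also have
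\begin{equation}\label{PiH2}
G\norm{\grad\Pi}_2^2+\norm{\grad^2\Pi}_2^2\lesssim\cE.
\end{equation}

\begin{lem}[Height bound on a torus]\label{lem:mass}
If $\cM$ is a torus, then $M\lesssim1+|\cM|$.
\end{lem}

\begin{proof}
Functions $f$ of mean zero satisfy the Gagliardo--Nirenberg inequality $\norm{f}_\infty\lesssim\norm{f}_1^{1/3}\norm{\grad^2f}_2^{2/3}$. It is scale invariant, so its constant does not depend on $\ell$. Apply it to $\Pi$ minus its mean. We have $0\le\Pi\le h$, and $h$ has mean $\bar h$. Thus \eqref{MPi} and \eqref{PiH2} give
\[
M\lesssim1+|\cM|^{1/3}\cE^{1/3}\lesssim1+|\cM|^{1/3}M^{2/3},
\]
and the claim follows.
\end{proof}

This proves Theorem~\ref{thm:apriori} in setting (P). For the rest of the section we work in (S).

\subsection{The far field}

\begin{lem}[Decay of the depth]\label{lem:far}
We have $\norm{h-\bar h}_r\lesssim M^4$.
\end{lem}

\begin{proof}
We first bound $m$ in $L^4$. On a unit square $Q$, the embedding $W^{1,4/3}(Q)\hookrightarrow L^4(Q)$ gives
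\[
\norm{hu}_{L^4(Q)}\lesssim\big(M+\norm{\grad h}_4\big)\norm{u}_{L^2(Q)}+\norm{h\grad u}_{L^2(Q)}.
\]
Tile $\cM$ by such squares, sum the fourth powers, and use \eqref{crude}. This gives $\norm{hu}_4\lesssim M^{9/4}$, and so $\norm{m}_4\lesssim M^{9/4}$.

Now take $\varphi=h\grad\zeta$ in \eqref{weak}, with $\zeta\in C^\infty_c(\cM)$. The drag term is $A\int hu\cdot\grad\zeta=\ep A\int\grad h\cdot\grad\zeta$. With $P(z)=\frac G3z^3+\ep Az$, we obtain the distributional identity
\begin{equation}\label{poisson}
\Delta\big(P(h)\big)=\grad\cdot(hF-V)+\grad\cdot\grad\cdot W,
\end{equation}
where
\[
V=h\,m\cdot\grad u+T\grad h+2h\Delta h\,\grad h,\qquad W=hT+h^2\Delta h\,I.
\]
By \eqref{rq}, \eqref{crude}, and H\"older's inequality,
\[
\norm{hF}_q+\norm{V}_{4/3}+\norm{W}_2\lesssim M^4.
\]

The operator $\Delta^{-1}\grad$ maps $L^q$ to $L^r$ and $L^{4/3}$ to $L^4$, while $\Delta^{-1}\grad^2$ is bounded on $L^2$. On a torus these bounds are scale invariant, and hence independent of $\ell$. Therefore \eqref{poisson} gives
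\begin{equation}\label{split}
P(h)-P(h_*)=f_1+f_2+f_3,\qquad\norm{f_1}_r+\norm{f_2}_4+\norm{f_3}_2\lesssim M^4.
\end{equation}
On a torus, $h_*$ is defined by requiring that $P(h_*)$ be the mean of $P(h)$, and Jensen's inequality gives $h_*\ge\bar h$. On the plane $h_*=\bar h$. There the difference of the two sides in \eqref{split} is harmonic and lies in $L^2+L^4+L^r$, so it vanishes.

Since $|P(h)-P(h_*)|\lesssim M^3$, we have $|P(h)-P(h_*)|\lesssim\sum_i\min\{|f_i|,M^3\}$. As $r\ge4$, interpolation shows that each term of the sum has $L^r$ norm $\lesssim M^4$. Moreover $|P(h)-P(h_*)|\ge\frac G3|h-h_*|$, because $h_*\ge1$. Hence $\norm{h-h_*}_r\lesssim M^4$. On a torus $h-\bar h$ equals $h-h_*$ minus its mean, so $\norm{h-\bar h}_r\le2\norm{h-h_*}_r$.
\end{proof}

\subsection{The height bound}

\begin{lem}[Subcritical dissipation]\label{lem:virial}
We have $\cD\lesssim M^{2-\delta/8}$.
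\end{lem}

\begin{proof}
By \eqref{energy} we may assume that $M$ is large. Set $R_0=M^{1/8}$ and $R=M^{1/4}$, so that $R\ge2R_0$. On a torus, Lemma~\ref{lem:mass} gives $\ell\gtrsim M^{1/2}$, and so $2R<\ell$.

Let $\varphi(x)=\lambda(|x|)x/|x|$. Here $\lambda$ is continuous, equals $t$ for $t\in[0,R_0]$, is affine on $[R_0,R]$, and vanishes on $[R,\infty)$. The matrix $\grad\varphi$ is symmetric with eigenvalues $\lambda'(|x|)$ and $\lambda(|x|)/|x|$. Thus
\[
\grad\varphi=I\text{ on }B_{R_0},\qquad\grad\varphi\ge-\frac{2R_0}RI,\qquad|\grad\varphi|\lesssim1,\qquad|\varphi|\le R_0.
\]
Inserting $\varphi$ in \eqref{divform}, we obtain
\[
\int_{B_{R_0}}h|u|^2\lesssim\frac{R_0}R\int_{\cM}h|u|^2+\int_{B_R}\Big(R_0|Au-F|+|T|+|K(h)|+|u||\grad h|\Big).
\]
By \eqref{crude}, the first term on the right is $\lesssim M^{3-1/8}$. The second is at most a constant times
\[
R_0RM+RM^{3/2}+\big(RM^2+RM^{5/2}+R^2M^2\big)+R^{1/2}M^{9/4}\lesssim M^{11/4}.
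\]
Therefore $\norm{\sqrt h\,u}_{L^2(B_{R_0})}\lesssim M^{23/16}$.

We return to \eqref{energy} and use $\norm{g}_{L^2(\R^2\setminus B_{R_0})}\lesssim R_0^{-\delta}$:
\begin{align*}
\cD&\le\int g|u|+\int_{B_{R_0}}gh|u|+\int_{\cM\setminus B_{R_0}}gh|u|+\int gh|Du|\\
&\lesssim M+M^{1/2}M^{23/16}+R_0^{-\delta}M^2+M^{3/2}.
\end{align*}
This is $\lesssim M^{2-\delta/8}$, since $\delta\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori} in setting (S)]
Let $f=\Pi-(\bar h-\log(1+\bar h))$, so that $|f|\le|h-\bar h|$. Let $\bar f$ be the mean of $f$ on a torus, and let $\bar f=0$ on the plane. Then $|\bar f|\le2\bar h$.

By \eqref{PiH2} and Lemmas~\ref{lem:entropy} and~\ref{lem:virial}, we have $\norm{\grad f}_{H^1}\lesssim M^{1-\delta/16}$. For $s\in(2,4]$ the embedding $H^1\hookrightarrow L^s$ is uniform in $\ell\ge1$. The scale invariant Gagliardo--Nirenberg inequality and Lemma~\ref{lem:far} now give
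\[
\norm{f-\bar f}_\infty\lesssim_s\norm{f}_r^\theta\norm{\grad f}_s^{1-\theta}\lesssim M^{4\theta+1-\delta/16},\qquad\text{where}\quad\frac{2\theta}r=(1-\theta)\Big(1-\frac2s\Big).
\]
As $s\downarrow2$ we have $\theta\to0$, so we may fix $s=s(\delta)$ with $4\theta\le\delta/32$. Then \eqref{MPi} yields $M\lesssim1+M^{1-\delta/32}$, and hence $M\lesssim1$. The other bounds follow from Lemmas~\ref{lem:energy}, \ref{lem:entropy}, and~\ref{lem:far}.
\end{proof}

\section{Weak solutions}\label{sec:weak}

\subsection{The forcing as a body force and a stress}
We return to the setting of Section~\ref{sec:data}. If $J$ is a compact interval and $f\in C^1(J;L^s_\rho)$ with $s<\infty$, then Minkowski's inequality shows that
\begin{equation}\label{envelope}
\sup_{y\in J}|f(\cdot,y)|\le|f(\cdot,\min J)|+\int_J|\partial_yf(\cdot,y)|\,dy\in L^s_\rho.
\end{equation}
Let $J\subset(-a_\beta,\infty)$. Then \eqref{envelope} applies with $s=2$ to $\phi$, $\grad_x\psi$, and $\grad_x\tau$. It applies with $s\in\{2,4\}$ to $\psi$, $\partial_y\psi$, and $\tau$.

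We write the $\tau$ term of \eqref{Phi} as a divergence plus a remainder, as is done in \cite{ST}. If $\eta,y_0\in W^{1,4}_{\loc}$ take values in $J$ and $h=b+\eta$, then $\Phi=F^{y_0}+\grad\cdot\Sigma^{y_0}$, where
\begin{equation}\label{FS}
\begin{aligned}
F^{y_0}&=\phi(\cdot,\eta)+\tau(\cdot,y_0)\grad y_0-\int_{y_0}^\eta(\grad_x\cdot\tau)(\cdot,y)\,dy,\\
\Sigma^{y_0}&=h\psi(\cdot,\eta)I+\int_{y_0}^\eta\tau(\cdot,y)\,dy.
\end{aligned}
\end{equation}
For smooth $\tau$ this is the Leibniz rule. The general case follows by mollifying $\tau$ in $x$ and applying \eqref{envelope} to the error.

For the rest of this section the data have linear growth. We may then take $y_0=-b$, by dominated convergence from $y_0=-b+t$ as $t\downarrow0$. For $z\ge0$, define $\bF(x,z)$ and $\bSig(x,z)$ by \eqref{FS} with $y_0=-b$, $h=z$, and $\eta=z-b$. These functions are continuous in $z$, the matrix $\bSig$ is symmetric, and by \eqref{H}
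\begin{equation}\label{FSgrowth}
|\bF(x,z)|\lesssim g(x)(1+z),\qquad|\bSig(x,z)|\lesssim g(x)z.
\end{equation}
The bathymetry acts as a further body force:
\[
h(G-\Delta)\grad\eta=h(G-\Delta)\grad h-hf_b,\qquad f_b=\grad(G-\Delta)b.
\]
In the solitary case $f_b\in L^2_\delta$ and $g\in L^2_{1/2}\hookrightarrow L^2_\delta\cap L^{3/2}$. Consequently, in both cases, the fields
\begin{equation}\label{total}
F=\kappa\bF(\cdot,h)+hf_b,\qquad\Sigma=\kappa\bSig(\cdot,h)
\end{equation}
satisfy \eqref{growth} when $|\kappa|\le\kappa_0$, with $g_0$ and $g$ there replaced by $C\kappa_0g$ and $C\kappa_0g+|f_b|$.

\begin{defn}[Weak solutions]\label{def:weak}
Let $u\in L^2(\Gamma;\R^2)$, and let $h\ge0$ be bounded and continuous with $\grad h\in L^4(\Gamma)$. Write $\Omega=\{h>0\}$, and let $F$ and $\Sigma$ be as in \eqref{total}. The pair $(u,h)$ is a \emph{weak solution} of \eqref{sw} if the following hold.
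\begin{enumerate}
\item In the periodic case $h$ has mean $\bar h$. In the solitary case $h-\bar h\in L^r$.
\item We have $u\in H^1_{\loc}(\Omega)$ and $h\in H^2_{\loc}(\Omega)$. The functions $\sqrt h\,Du$, $h\grad u$, $\sqrt h\,\grad h$, and $\sqrt h\,\grad^2h$ belong to $L^2(\Omega)$.
\item We have $\grad\cdot(hu)=0$ on $\Gamma$, and for all $\varphi\in C^\infty_c(\Gamma;\R^2)$,
\begin{equation}\label{weaksol}
\int_\Gamma(Au-F)\cdot\varphi+\int_\Omega\big(h\bS u-hu\otimes u+K(h)+\Sigma\big):\grad\varphi=0.
\end{equation}
\item The energy inequality holds:
\[
\int_\Gamma A|u|^2+\int_\Omega2h\big(|Du|^2+(\grad\cdot u)^2\big)\le\kappa\int_\Gamma\bF(\cdot,h)\cdot u-\kappa\int_\Omega\bSig(\cdot,h):Du.
\]
\end{enumerate}
\end{defn}

In the solitary case $h$ is uniformly continuous and $h-\bar h\in L^r$. Thus $h\to\bar h$ at infinity, and the dry set is compact.

\subsection{Approximate solutions}

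\begin{prop}[Solvability of the regularized system]\label{prop:approx}
Let $\cM$ be a torus and let $\ep\in(0,1]$. Let $F_\ep(x,z)$ and $\Sigma_\ep(x,z)$ be measurable in $x$ and continuous in $z\ge0$, with $\Sigma_\ep$ symmetric and $\sup_z(|F_\ep|+|\Sigma_\ep|)\in L^2(\cM)$. Then there is a regular solution with $F=F_\ep(\cdot,h)$ and $\Sigma=\Sigma_\ep(\cdot,h)$.
\end{prop}

\begin{proof}
In this proof constants may depend on $\ep$, $\cM$, and the data. Let $V_N$ be the space of vector valued trigonometric polynomials of degree at most $N$.

For $u\in V_N$, consider the operator $h\mapsto-\ep\Delta h+\grad\cdot(hu)$. Its adjoint annihilates constants, so its principal eigenvalue is zero. Its kernel is therefore spanned by a smooth positive function $h[u]$, which we normalize to have mean $\bar h$. The operator is an isomorphism between the mean zero subspaces of $H^2$ and $L^2$, so $h[u]\in H^2$ depends continuously on $u$.

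Define $\mathcal N(u)\in V_N$ by requiring that $\int\mathcal N(u)\cdot\varphi$ equal the left side of \eqref{weak}, with $h=h[u]$, for all $\varphi\in V_N$. The map $\mathcal N$ is continuous. The computation in Lemma~\ref{lem:energy} gives
\[
\int\mathcal N(u)\cdot u\ge\cD-C\norm{u}_{H^1}\ge\min\{A,\ep\}\norm{u}_{H^1}^2-C\norm{u}_{H^1}.
\]
By Brouwer's theorem $\mathcal N$ has a zero $u_N$, and the same inequality bounds $\cD$ independently of $N$. Thus $u_N$ is bounded in $H^1$, and $h_N=h[u_N]$ is bounded in $H^2$.

Along a subsequence, $(u_N,h_N)$ converges to some $(u,h)$ weakly in $H^1\times H^2$ and strongly in $L^4\times W^{1,4}$. This suffices to pass to the limit in $\grad\cdot m=0$, and in \eqref{weak} for each trigonometric polynomial $\varphi$. By density \eqref{weak} holds for all $\varphi\in H^1$.

It remains to show that $h>0$. Testing the equation for $h_N$ with $1/h_N$ gives $\ep\norm{\grad\log h_N}_2\le\norm{u_N}_2$. The functions $h_N$ are uniformly bounded and have mean $\bar h$, so the measure of $\{h_N\ge\bar h/2\}$ is bounded below. By Poincar\'e's inequality, $\log h_N$ is bounded in $H^1$. The Moser--Trudinger inequality and Fatou's lemma then give $h^{-4}\in L^1$. Since $h\in C^{0,1/2}$, a zero at $x_0$ would force $h^{-4}\gtrsim|x-x_0|^{-2}$, which is not integrable.
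\end{proof}

\subsection{Removing the regularization}

\begin{prop}[Existence of weak solutions]\label{prop:exist}
A weak solution exists for every $\kappa\in\R$.
\end{prop}

\begin{proof}
\emph{Step 1: Uniform bounds.} For each integer $n\ge1$ take $\ep=1/n$. Let $\cM=\Gamma$ in the periodic case and $\cM=(\R/n\Z)^2$ in the solitary case. Apply Proposition~\ref{prop:approx} to the fields \eqref{total}, with $h$ replaced by $\min\{h,n\}$. In the solitary case these are first restricted to the square $[-n/2,n/2)^2$. Call the resulting solution $(u_n,h_n)$ and the resulting fields $F_n$ and $\Sigma_n$.

The truncation preserves \eqref{growth}, so Theorem~\ref{thm:apriori} applies uniformly in $n$. In particular $h_n$ is uniformly bounded, and the truncation is inactive for large $n$. Moreover, $\grad h_n$ is bounded in $L^4$, and
\begin{equation}\label{L2list}
u_n,\quad\sqrt{h_n}\,Du_n,\quad h_n\grad u_n,\quad\sqrt{h_n}\,\grad h_n,\quad\sqrt{h_n}\,\grad^2h_n,\quad n^{-1/2}\grad u_n
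\end{equation}
are bounded in $L^2$. In the solitary case $h_n-\bar h$ is bounded in $L^r$, and we extend all of these functions by zero outside the square.

\emph{Step 2: Compactness.} Along a subsequence, $h_n\to h$ locally uniformly, $\grad h_n\rightharpoonup\grad h$ in $L^4$, and $u_n\rightharpoonup u$ in $L^2$. By dominated convergence, $F_n\to F$ and $\Sigma_n\to\Sigma$ in $L^2$, with $F$ and $\Sigma$ as in \eqref{total}.

On each open set compactly contained in $\Omega=\{h>0\}$, the pair $(u_n,h_n)$ is eventually bounded in $H^1\times H^2$. It therefore converges weakly in $H^1_{\loc}(\Omega)\times H^2_{\loc}(\Omega)$, and strongly in $L^2_{\loc}(\Omega)\times H^1_{\loc}(\Omega)$. The first two items of Definition~\ref{def:weak} follow by lower semicontinuity. Passing to the limit in $\grad\cdot(h_nu_n)=n^{-1}\Delta h_n$ gives $\grad\cdot(hu)=0$.

\emph{Step 3: The momentum equation.} Fix $\varphi\in C^\infty_c(\Gamma;\R^2)$ and set
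\[
Z_n=h_n\bS u_n-h_nu_n\otimes u_n+K(h_n)+\Sigma_n.
\]
Let $Z$ be the corresponding expression for $(u,h)$ on $\Omega$. It is integrable on $\Omega\cap\supp\varphi$. Since $n^{-1}(\grad u_n+u_n\otimes\grad h_n)\to0$ in $L^1_{\loc}$, identity \eqref{divform} gives
\[
\int(Au_n-F_n)\cdot\varphi+Z_n:\grad\varphi\to0.
\]

Let $t\in(0,1)$. By Step 2, $Z_n\rightharpoonup Z$ in $L^1$ on the compact set $\supp\varphi\cap\{h\ge t\}$. On $E_t=\supp\varphi\cap\{h<t\}$ we have $h_n<2t$ for large $n$. By \eqref{L2list} and \eqref{FSgrowth}, each term of $Z_n$ containing a factor $h_n$ or $\Sigma_n$ has norm $O(\sqrt t)$ in $L^1(E_t)$. The other terms are quadratic in $\grad h_n$. To bound them, take $0\le\chi\in C^\infty_c(\Gamma)$ equal to $1$ on $\supp\varphi$. Since $\min\{h_n,2t\}\le\sqrt{2th_n}$,
\[
\int_{E_t}|\grad h_n|^2\le\int\chi\,\grad\min\{h_n,2t\}\cdot\grad h_n=-\int\min\{h_n,2t\}\,\grad\cdot(\chi\grad h_n)\lesssim\sqrt t.
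\]
Thus $\limsup_n\norm{Z_n}_{L^1(E_t)}\lesssim\sqrt t$. Letting $n\to\infty$ and then $t\to0$ proves \eqref{weaksol}.

\emph{Step 4: The energy inequality.} Along a further subsequence, $\sqrt{h_n}\,Du_n$ converges weakly in $L^2$, and its limit equals $\sqrt h\,Du$ on $\Omega$. By \eqref{FSgrowth} and dominated convergence, $\Sigma_n/\sqrt{h_n}$ converges strongly in $L^2$. Its limit is $\Sigma/\sqrt h$ on $\Omega$ and zero elsewhere. Hence the right side of the identity in \eqref{energy} tends to $\int_\Gamma F\cdot u-\int_\Omega\Sigma:Du$. The bathymetry contributes $\int hu\cdot f_b=0$, because $hu\in L^2$ is solenoidal and $f_b\in L^2$ is a gradient. Weak lower semicontinuity of the left side completes the proof.
\end{proof}

\subsection{Weak solutions without dry points}

\begin{prop}[Regularity and decay]\label{prop:wet}
If $(u,h)$ is a weak solution and $h>0$ everywhere, then $(u,h-b,\kappa)\in\Sol$.
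\end{prop}

\begin{proof}
\emph{Step 1: Regularity.} We have $\inf h>0$, so $u,\grad h\in H^1$. The function $\eta=h-b$ takes values in a compact subinterval of $(-a_\beta,\infty)$, and $\grad\eta\in H^1\hookrightarrow L^4$. Expanding \eqref{Phi} and using \eqref{envelope}, we find that $\Phi\in L^2_\rho$.

Multiplication by $1/h$ is bounded on $H^1$, so we may divide the momentum equation by $h$. Since $\grad\cdot\bS u=\Delta u+3\grad\grad\cdot u$, this gives
\begin{equation}\label{stokes}
(1-\Delta)u+\grad\big((G-\Delta)\eta-3\grad\cdot u\big)=f,\qquad\grad\cdot u=-u\cdot\grad\log h,
\end{equation}
where
\[
f=u+(\kappa\Phi-Au)/h-u\cdot\grad u+\bS u\,\grad\log h\in L^2+L^{4/3}.
\]
Taking the curl, we see that $\curl u\in H^1+W^{1,4/3}\subset L^4$. Also $\grad\cdot u\in L^4$, because $u,\grad h\in L^8$. By the Calder\'on--Zygmund inequality $u\in W^{1,4}\hookrightarrow L^\infty$. It follows that $f\in L^2$ and $\grad\cdot u\in H^1$. Taking the curl again gives $u\in H^2$, and then \eqref{stokes} gives $\grad\eta\in H^2$. This settles the periodic case.

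\emph{Step 2: Decay in the solitary case.} Let $X_0$ be the space of pairs $(v,z)\in H^2\times H^2$ of vector fields with $\grad\cdot v=\curl z=0$. Let $X_{1/2}\subset X_0$ consist of those pairs with $v\in H^2_{1/2}$ and $z=\grad\zeta$ for some $\zeta\in\widetilde H^3_{1/2}$, normed by $H^2_{1/2}\times H^2_{1/2}$. The operator
\[
\mathcal P(v,z)=(A/\bar h-\Delta)v+\bar h(G-\Delta)z
\]
is an isomorphism $X_\sigma\to L^2_\sigma$ for $\sigma\in\{0,1/2\}$. For $\sigma=0$ this follows from the Helmholtz decomposition. For $\sigma=1/2$ it is \cite[Proposition 3.2]{ST}.

With $u$ and $h$ frozen, define the linear operator
\[
\mathcal B(v,z)=A\Big(\frac1h-\frac1{\bar h}\Big)v+hu\cdot\grad\Big(\frac vh\Big)+\grad\cdot\Big(\bS v-h\bS\Big(\frac vh\Big)\Big)+(h-\bar h)(G-\Delta)z.
\]
The momentum equation says that $(\mathcal P+\mathcal B)(hu,\grad\eta)=\kappa\Phi$, and Step 1 shows that $(hu,\grad\eta)\in X_0$. We have the pointwise bound
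\begin{multline*}
|\mathcal B(v,z)|\lesssim|h-\bar h|\big(|v|+|z|+|\grad^2z|\big)+\big(|u|+|\grad h|\big)|\grad v|\\
+\big(|u||\grad h|+|\grad h|^2+|\grad^2h|\big)|v|.
\end{multline*}
The first coefficient tends to zero at infinity, the second lies in $L^4$, and the third lies in $L^2$. Also $\norm{\langle x\rangle^\sigma\grad v}_4+\norm{\langle x\rangle^\sigma v}_\infty\lesssim\norm{v}_{H^2_\sigma}$. Hence the norm of $\mathbf 1_{|x|>R}\mathcal B:X_\sigma\to L^2_\sigma$ tends to zero as $R\to\infty$.

For large $R$, the operator $\mathcal P+\mathbf 1_{|x|>R}\mathcal B$ is therefore an isomorphism for both values of $\sigma$. It maps $(hu,\grad\eta)$ to
\[
\kappa\Phi-\mathbf 1_{|x|\le R}\mathcal B(hu,\grad\eta)\in L^2_{1/2}.
\]
Solvability in $X_{1/2}$ and uniqueness in $X_0$ give $(hu,\grad\eta)\in X_{1/2}$. Since $1/h$ is bounded and $\grad h\in H^1$, we obtain $u\in H^2_{1/2}$. Finally $\grad\eta=\grad\zeta$ with $\zeta\in\widetilde H^3_{1/2}$. The constant $\eta-\zeta$ lies in $L^r+L^4$, so it is zero.
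\end{proof}

\section{Conclusions}\label{sec:concl}

\subsection{Breakdown and existence}\label{sec:proofs}
Let $(u,\eta,\kappa)\in\Sol$, and write $\Phi$ in the form \eqref{FS}. Then $(u,h)$ is a regular solution on $\cM=\Gamma$ in the sense of Definition~\ref{def:reg}, with $\ep=0$, $F=\kappa F^{y_0}+hf_b$, and $\Sigma=\kappa\Sigma^{y_0}$. In the solitary case the normalization holds because $h-\bar h=\eta+(b-\bar h)$ and $\eta\in L^4\cap L^\infty$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that \eqref{alt3} fails. Then there are $|s_n|\to\infty$ and $C\ge1$ such that
\[
\norm{\eta(s_n)}_\infty+\frac1{\inf h(s_n)}+|\kappa(s_n)|\le C.
\]
Each $\eta(s_n)$ takes values in $J=[-a_\beta+1/C,C]$, and $0\in J$. Use \eqref{FS} with $y_0=0$. By \eqref{envelope} and the bound $h(s_n)\ge1/C$, the resulting fields satisfy \eqref{growth} with $g_0=0$ and some $g\in L^2_\delta$ independent of $n$. Theorem~\ref{thm:apriori} bounds $\norm{h(s_n)-\bar h}_r$. Since $b-\bar h\in L^r$, the norms $\norm{\eta(s_n)}_r$ are bounded. This contradicts \eqref{alt4} with $r'=r$.
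\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The fields \eqref{total} satisfy \eqref{growth} uniformly for $|\kappa|\le\kappa_0$. Theorem~\ref{thm:apriori} therefore bounds $\norm{h}_\infty$, and hence $\norm{\eta}_\infty$. The limit \eqref{alt2} follows from this bound and \eqref{alt3}, which now holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Combine Propositions~\ref{prop:exist} and~\ref{prop:wet} with the remark following Definition~\ref{def:weak}.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{T4}]
All of the examples are surface pressures. Given $p(x,y)$, take $\phi=0$, $\psi=p$, and $\tau=-pI$, so that $\Phi=h\grad(p(\cdot,\eta))$. Let $(u,\eta,\kappa)\in\Sol$. The identity in \eqref{energy}, with $F=\kappa\Phi$ and $\Sigma=0$, gives $\cD=0$ because $hu$ is solenoidal. Thus
\begin{equation}\label{static}
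u=0,\qquad(G-\Delta)\eta=\kappa p(\cdot,\eta)+c
\end{equation}
for a constant $c$. In the solitary examples the other terms of this equation lie in $L^2+L^4$, so $c=0$.

\emph{The first item.} Choose $0\ne\zeta\in C^\infty_c(\Gamma)$ with $\int\zeta=0$, and let $p=(G-\Delta)\zeta$. These data have linear growth, and \eqref{static} forces $\eta=\kappa\zeta$. Since $\zeta$ changes sign, the condition $1+\kappa\zeta>0$ bounds $|\kappa|$. The other assertions follow from Theorems~\ref{T2} and~\ref{T3}.

\emph{The second item, solitary case.} Let $p=w(x)(1+y)$, where $w\in C^\infty_c(\R^2)$ changes sign. By \eqref{static}, $h$ is a smooth positive solution of
\[
-\Delta h+(G-\kappa w)h=G,\qquad h\to1\text{ at infinity}.
\]
Multiplying by $\chi^2/h$ with $\chi\in C^\infty_c$ and integrating by parts gives
\[
\kappa\int w\chi^2\le\int G\chi^2+|\grad\chi|^2.
\]
Choosing $\chi$ supported first in $\{w>0\}$ and then in $\{w<0\}$, we obtain a bound on $|\kappa|$. If $\inf h<1$, the infimum is attained, and at that point $(G-\kappa w)h\ge G$. Hence $h\ge G/(G+|\kappa|\norm{w}_\infty)$. Theorem~\ref{T1} now gives $\norm{\eta(s)}_\infty\to\infty$.

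\emph{The second item, periodic case.} We use the Pohozaev argument familiar from the Liouville equation. Let $\cG$ be the mean zero Green function of $G-\Delta$ on $\Gamma$. It is even, bounded below, and smooth away from $0$, and $\cG(z)+\frac1{2\pi}\log|z|$ is $C^1$ near $0$.

Fix distinct points $x_\pm\in\Gamma$ and let $D_\pm=B(x_\pm,\sigma)$. There is $C_0$ such that, for all small $\sigma$, we have $|\cG(x-x')|+|\grad\cG(x-x')|\le C_0$ whenever $x$ and $x'$ lie in different discs. Fix $\sigma$ so small that $16\pi C_0\sigma\le1$ and
\[
\cG(z)\ge C_0,\qquad z\cdot\grad\cG(z)\le-\frac1{4\pi}\qquad\text{for }0<|z|\le2\sigma.
\]
Let $0\ne w_0\in C^\infty_c(B_\sigma)$ be nonnegative and radially nonincreasing. Set $w_\pm=w_0(\cdot-x_\pm)$ and $p=k^{-1}(w_+-w_-)e^{ky}$, where $k>0$ will be chosen below.

If $\kappa=0$ then $\eta=0$. Otherwise we may exchange the discs if necessary and assume that $\kappa>0$. By \eqref{static}, the function $v=k\eta$ satisfies
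\[
v=\cG*(\mu_+-\mu_-),\qquad\mu_\pm=\kappa w_\pm e^v.
\]
Let $\lambda_\pm=\int\mu_\pm$. Then $v\ge C_0(\lambda_+-\lambda_-)$ on $D_+$, and $v\le C_0(\lambda_+-\lambda_-)$ on $D_-$. Therefore
\[
\lambda_-\le\kappa e^{C_0(\lambda_+-\lambda_-)}\int w_0\le\lambda_+,\qquad\text{and so}\qquad\kappa\int w_0\le\lambda_+.
\]
Now integrate $\grad\cdot((x-x_+)\mu_+)$ over $D_+$, and use $(x-x_+)\cdot\grad w_+\le0$. Symmetrizing the self-interaction term, we obtain
\begin{align*}
0&\le2\lambda_++\frac12\iint(x-x')\cdot\grad\cG(x-x')\,\mu_+(x)\mu_+(x')\,dx\,dx'+\sigma C_0\lambda_+\lambda_-\\
&\le2\lambda_+-\frac{\lambda_+^2}{16\pi}.
\end{align*}
Thus $\lambda_+\le32\pi$. It follows that $\kappa$, $\sup_{D_-}v$, and $\norm{\mu_-}_\infty$ are bounded above independently of $k$ and of the solution. Hence
\[
v\ge\lambda_+\inf\cG-\norm{\cG}_1\norm{\mu_-}_\infty\ge-C_1,
\]
with $C_1>0$ also independent of $k$ and of the solution. The choice $k=2C_1$ gives $h\ge1/2$ on $\Sol$. By \eqref{alt3}, $\norm{\eta(s)}_\infty\to\infty$.
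\end{proof}

\end{document}
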